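\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\fM}{{\mathfrak{M}}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\img}{\operatorname{img}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\prim}{\operatorname{Prim}}
\newcommand{\st}{\operatorname{star}}
\newcommand{\Span}{\operatorname{Span}}

\begin{document}
\title{Hard Lefschetz Theorem for Non-Convex Fans.}
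\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karu's Relative Hard Lefschetz theorem is equivalent to a theorem about fans with convex support. We extend it to fans supported on a difference of two convex cones, and we find the signatures of the Hodge-Riemann forms. For general quasi-convex fans we show that the theorem is false, and we prove a generic version.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction.}

We work with real polyhedral fans, not necessarily rational or simplicial, and with their combinatorial intersection cohomology \cite{BBFK, BL1}. Karu \cite{KaruRHL} proved the Relative Hard Lefschetz (RHL) theorem and the Relative Hodge-Riemann (RHR) relations for projective subdivisions. He also showed that they are equivalent to the Hard Lefschetz (HL) theorem and the Hodge-Riemann (HR) relations for the space
\begin{equation}\label{eq-W}
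 W_\Phi = \img\big(IH(\Phi,\partial\Phi)\to IH(\Phi)\big),
\end{equation}
where $\Phi$ is a fan with convex support \cite[Theorem 1.3]{KaruRHL}. This space satisfies Poincar\'e duality for every quasi-convex fan. The purpose of this paper is to find out how much of Karu's theorem remains true when the support is not convex.

We first fix the notation. Fans lie in a real vector space $V$ of dimension $n$. Linear functions have degree $1$, so that our degrees are half of those in \cite{KaruRHL}. A piecewise linear function $l$ on a fan $\Phi$ is \emph{strictly convex} if for every $\sigma\in\Phi$ there is a linear function $f$ with $l=f$ on $\sigma$ and $l>f$ on $|\Phi|\smallsetminus\sigma$. It is enough to check this for maximal cones. We call $\Phi$ \emph{quasi-projective} if it has such a function.

Let $\Phi$ be quasi-projective and of pure dimension $n$, and let $\partial\Phi$ consist of the cones in the topological boundary of $|\Phi|$. Choose a fan $\Psi\supset\Phi$ whose support is the convex hull of $|\Phi|$. Extension by zero gives a map $IH(\Phi,\partial\Phi)\to W_\Psi$. Let $I_\Phi$ be its image and $N_\Phi$ the radical of the Poincar\'e pairing on $I_\Phi$, and put
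\[ W_\Phi = I_\Phi/N_\Phi, \qquad \nu_i=\dim N_\Phi^i.\]
These spaces do not depend on $\Psi$. Piecewise linear functions on $\Phi$ act on $W_\Phi$, and there is a nondegenerate pairing $W_\Phi^j\times W_\Phi^{n-j}\to\RR$. When $\Phi$ is quasi-convex, $W_\Phi$ is the space (\ref{eq-W}).

\begin{theorem}[Hard Lefschetz]\label{thm-HL}
Let $C$ and $D$ be convex polyhedral cones in $V$, with $\dim C=n$, and let $\Phi$ be a quasi-projective fan whose support is the closure of $C\smallsetminus D$. If $0\leq j\leq n/2$ and $l_1,\ldots,l_{n-2j}$ are strictly convex on $\Phi$, then
\[ l_1\cdots l_{n-2j}: W_\Phi^j\to W_\Phi^{n-j}\]
is an isomorphism.
\end{theorem}

No condition is placed on the relative position of $C$ and $D$, and neither cone has to be pointed. For $C=V$ the theorem covers all quasi-projective fans with co-convex support.

The HR form is in general no longer definite on the primitive part, but its signature can be given exactly.

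\begin{theorem}[Hodge-Riemann bilinear relations]\label{thm-HR}
In the situation of Theorem~\ref{thm-HL}, let $l_0$ be one more strictly convex function, and put $Q(w)=\langle l_1\cdots l_{n-2j}w,w\rangle$. Then the restriction of $(-1)^jQ$ to
\[ \prim W_\Phi^j=\ker\big(l_0l_1\cdots l_{n-2j}: W_\Phi^j\to W_\Phi^{n-j+1}\big)\]
is nondegenerate and has exactly $\nu_{n-j+1}-\nu_j$ negative squares.
\end{theorem}

For $D=\{0\}$ we have $\Psi=\Phi$ and $N_\Phi=0$, and the two theorems reduce to the RHL and RHR theorems, which are used in the proof. For a different example, remove one maximal cone from the fan of $\mathbb{P}^n$, $n\geq 2$. Then $W_\Psi=\RR[x]/(x^{n+1})$, $I_\Phi=(x)$ and $N_\Phi=(x^n)$. The class $x$ is primitive in $W_\Phi$ and gives one negative square. Some fans with several convex holes are treated in Theorem~\ref{thm-several}.

The dimension vector of $W_\Psi$ for a convex fan $\Psi$ is the local $h$-vector \cite{Stanley} of $\Psi$, viewed as a subdivision of its support. Counting positive squares leads to the following inequalities.

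\begin{corollary}\label{cor-mono}
\begin{enumerate}
\item Let $\Delta\subset\Psi$ be convex fans of dimension $n$, with $\Psi$ quasi-projective. Then the sequence $\dim W_\Psi^j-\dim W_\Delta^j$ is nonnegative, symmetric and unimodal.
\item Let $\hat\Sigma$ be a subdivision of a convex cone of dimension $n\geq 2$. If $\hat\Sigma\smallsetminus\{\delta\}$ is quasi-projective for some maximal cone $\delta$, then the local $h$-vector of $\hat\Sigma$ is unimodal.
\end{enumerate}
\end{corollary}

The subdivision in part (2) is not assumed to be projective. We do not prove unimodality for arbitrary non-projective subdivisions; see \cite{LS} for this question in the case of triangulations of a simplex.

One would like to have Theorem~\ref{thm-HL} for all quasi-convex fans. This is false, even at the level of dimensions.

\begin{theorem}\label{thm-false}
For every $n\geq 3$ there is a quasi-projective, quasi-convex, simplicial fan $\Phi$ of dimension $n$, supported on a union of two convex cones, with the following properties. The space $W_\Phi^j$ has dimension one for $j=1$ and $j=n-1$ and is zero otherwise, and every piecewise linear function acts on $W_\Phi$ by zero.
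\end{theorem}

For $n=3$ the support of this fan is also the complement of a union of two convex cones, and the complement of a difference of two convex cones. So the difference in Theorem~\ref{thm-HL} cannot be replaced by any of these three operations.

A weaker statement does hold for every support. Say that $\partial\Phi$ is \emph{full} if every cone of $\Phi$ that is not in $\partial\Phi$ has a ray that is not in $\partial\Phi$. This can always be achieved by barycentric subdivision.

\begin{theorem}\label{thm-generic}
Let $\Phi$ be a quasi-projective simplicial fan of pure dimension $n$ with full boundary. Then for all $l$ in a dense open set of strictly convex functions, $l^{n-2j}:W_\Phi^j\to W_\Phi^{n-j}$ is an isomorphism for every $j\leq n/2$.
\end{theorem}

Theorem~\ref{thm-false} shows that fullness is needed here, and Example~\ref{ex-saddle} shows that some functions $l$ must be excluded.

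We know of no earlier Lefschetz theorem for $W_\Phi$ on a given fan with non-convex support. The HL theorem and the HR relations for complete fans are proved in \cite{McMullen} in the simplicial case and in \cite{Karu, BL2} in general. Amini, Huh and Larson \cite{AHL} extend the RHL and RHR theorems to all modules that satisfy the HR relations, and Cattani \cite{Cattani} proves the mixed theorems for such modules. By Theorem~\ref{thm-HR}, our $W_\Phi$ is in general not a module of this kind. Maxim and Wood \cite{MW} compute the signature of the middle pairing for non-projective subdivisions of a convex cone.

The proof of Theorems~\ref{thm-HL} and \ref{thm-HR} shows that the inverse of the Lefschetz map of $W_\Psi$ defines a semidefinite form on $N_\Phi$. For this we use a convex function $h$ that vanishes exactly on $D$. Such a function need not be linear on the cones of $\Psi$, so we have to subdivide, and on the subdivision neither $h$ nor $l_k$ is strictly convex. Their sum is strictly convex, however, and together with the Descent Lemma of Cattani, Kaplan and Schmid \cite{CKS} this turns out to be enough.

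The paper is organized as follows. Section~2 collects the results of \cite{KaruRHL} that we use. Section~3 contains the linear algebra. In Section~4 we prove Theorems~\ref{thm-HL} and \ref{thm-HR} and Corollary~\ref{cor-mono}. Theorems~\ref{thm-false} and \ref{thm-generic} are proved in Section~5.

\section{Sheaves on convex fans.}

A fan is \emph{convex} if its support is convex and $n$-dimensional. All fans have pointed cones, except that the fans called $\Sigma$ may have non-pointed cones as in \cite{KaruRHL}.

\subsection{Convex functions.}

Let $h$ be a convex piecewise linear function on a convex polyhedral cone $C$. The \emph{fan of $h$} consists of the sets $\{x\in C \mid h(x)=f(x)\}$, where $f$ is linear and $f\leq h$ on $C$. The function $h$ is strictly convex on this fan. A linear combination of several convex functions with positive coefficients is strictly convex on the common refinement of their fans. The strictly convex functions on a given fan form an open convex cone in the space of piecewise linear functions.

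\begin{lemma}\label{lem-extend}
Let $l_0,\ldots,l_s$ be strictly convex on a fan $\Phi$. Then there is a fan $\Psi\supset\Phi$ with support $\conv|\Phi|$ such that every $l_k$ extends to a strictly convex function on $\Psi$.
\end{lemma}

\begin{proof}
For small $\varepsilon>0$ the functions $m_k=l_k-\varepsilon\sum_i l_i$ are strictly convex, and $l_k=m_k+\varepsilon'\sum_i m_i$ for some $\varepsilon'>0$. For $x\in\conv|\Phi|$ put
\[ \bar m_k(x)=\min\Big\{\sum_v c_v m_k(v) \;\Big|\; x=\sum_v c_v v,\ c_v\geq 0\Big\},\]
where $v$ runs over generators of the rays of $\Phi$. By strict convexity, $\bar m_k$ is a convex extension of $m_k$ whose fan contains $\Phi$. Let $\Psi$ be the common refinement of these fans, and extend $l_k$ by $\bar m_k+\varepsilon'\sum_i\bar m_i$.
\end{proof}

\subsection{Intersection cohomology.}

Let $\fM(\Sigma)$ be the category of graded locally free flabby sheaves of finite type on $\Sigma$. By the decomposition theorem, every object is a direct sum of shifts of the indecomposable sheaves $\cL^\sigma$, $\sigma\in\Sigma$. The sheaf attached to the minimal cone is $\cL_\Sigma$. For a subfan $\Delta$ we write $\cF(\Sigma,\Delta)$ for the sections of $\cF$ that vanish on $\Delta$. A bar denotes reduction modulo the linear functions on $V$. Thus $IH(\Sigma)=\overline{\cL_\Sigma(\Sigma)}$ and $IH(\Sigma,\partial\Sigma)=\overline{\cL_\Sigma(\Sigma,\partial\Sigma)}$.

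On a quasi-convex fan $\Phi$ there is a perfect pairing
\[ IH^j(\Phi,\partial\Phi)\times IH^{n-j}(\Phi)\to\RR.\]
It is compatible with subdivisions and with inclusions of quasi-convex fans of dimension $n$, and it induces a nondegenerate symmetric pairing on the space (\ref{eq-W}); see \cite[Section 3.1]{KaruRHL}. We use the following terminology, as in \cite{AHL}.

\begin{definition}
Let $\cK$ be a nonempty open convex cone in a finite dimensional real vector space. A \emph{Lefschetz module of degree $n$} is a finite dimensional graded vector space $M=\bigoplus_{j\geq0}M^j$ with a nondegenerate symmetric pairing between $M^j$ and $M^{n-j}$, on which this vector space acts by commuting self-adjoint operators of degree $1$, so that for all $l\in\cK$ and $j\leq n/2$:
\begin{itemize}
\item[(HL)] the map $l^{n-2j}:M^j\to M^{n-j}$ is an isomorphism;
\item[(HR)] the form $(-1)^j\langle l^{n-2j}x,x\rangle$ is positive definite on the kernel of $l^{n-2j+1}$ in $M^j$.
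\end{itemize}
Elements of $\cK$ are called \emph{ample} and elements of its closure \emph{nef}.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.3]{KaruRHL}}]\label{thm-Karu}
If $\Psi$ is a quasi-projective convex fan, then $W_\Psi$ is a Lefschetz module of degree $n$ for the cone of strictly convex functions.
\end{theorem}

Let $\Sigma$ be a convex fan and $\Delta\subset\Sigma$ a subfan. For $\cF$ in $\fM(\Sigma)$ define
\begin{align*}
W(\cF)&=\img\big(\overline{\cF(\Sigma,\partial\Sigma)}\to\overline{\cF(\Sigma)}\big),\\
I(\cF)&=\img\big(\overline{\cF(\Sigma,\partial\Sigma\cup\Delta)}\to W(\cF)\big),\\
I'(\cF)&=\ker\big(W(\cF)\to\overline{\cF(\Delta)}\big).
\end{align*}
These are additive functors of $\cF$, and $I(\cF)\subset I'(\cF)$. For $\cF=\cL_\Sigma$ we write $I(\Sigma,\Delta)$ and $I'(\Sigma,\Delta)$. Both subspaces of $W_\Sigma$ are stable under piecewise linear functions. If $\pi:\tilde\Psi\to\Sigma$ is a subdivision and $\tilde\Delta=\pi^{-1}(\Delta)$, then the three functors take $\pi_*\cL_{\tilde\Psi}$ to $W_{\tilde\Psi}$, $I(\tilde\Psi,\tilde\Delta)$ and $I'(\tilde\Psi,\tilde\Delta)$.

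\subsection{Compatibility with subdivisions.}

\begin{lemma}\label{lem-iota}
Let $\pi:\tilde\Psi\to\Psi$ be a subdivision of convex fans. There are mutually adjoint graded maps
\[\iota:W_\Psi\to W_{\tilde\Psi},\qquad p:W_{\tilde\Psi}\to W_\Psi\]
that commute with piecewise linear functions on $\Psi$ and satisfy $p\iota=\mathrm{Id}$. For any subfan $\Delta\subset\Psi$ with inverse image $\tilde\Delta$, they map $I(\Psi,\Delta)$ and $I(\tilde\Psi,\tilde\Delta)$ into each other. The same holds for $I'$.
\end{lemma}

\begin{proof}
The decomposition theorem gives an embedding $\iota:\cL_\Psi\to\pi_*\cL_{\tilde\Psi}$ that is the identity on the stalk at the origin. Both sheaves are self-dual, and these self-dualities define the pairings \cite[Section 3.8 and Theorem 3.7]{KaruRHL}. Let $p$ be the morphism dual to $\iota$, and apply the functors $W$, $I$ and $I'$. The map $\iota$ preserves the pairing, hence $p\iota=\mathrm{Id}$.
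\end{proof}

Let now $\Phi\subset\Psi$ be as in the introduction, and let $\Delta\subset\Psi$ be generated by the maximal cones that are not in $\Phi$. A cone of $\Psi$ lies outside $\partial\Psi\cup\Delta$ exactly when it lies in $\Phi\smallsetminus\partial\Phi$. Hence
\begin{equation}\label{eq-I}
 I_\Phi=I(\Psi,\Delta).
\end{equation}
Two choices of $\Psi$ have a common refinement that contains $\Phi$. For such a refinement the morphism $\iota$ is the identity over $\Phi$, because $\cL_\Phi$ has only scalar endomorphisms \cite[Corollary 2.5]{KaruRHL}. So $I_\Phi$ and its pairing do not depend on $\Psi$.

The space $W_\Phi$ is the quotient of $IH(\Phi,\partial\Phi)$ by the radical of the pairing. A strictly convex function on $\Phi$ is self-adjoint for this pairing, since it extends to some $\Psi$. Such functions span all piecewise linear functions, which therefore act on $W_\Phi$. If $\Phi$ is quasi-convex, the radical is the kernel of the map to $IH(\Phi)$, and we recover (\ref{eq-W}).

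\subsection{The perverse filtration.}\label{sec-perverse}

Let $\pi:\tilde\Psi\to\Sigma$ be a subdivision of convex fans. Assume that $\tilde\Psi$ is quasi-projective and that $h$ is strictly convex on $\Sigma$. Choose a decomposition $\pi_*\cL_{\tilde\Psi}=\bigoplus_\sigma W_\sigma\otimes\cL^\sigma$. It gives a decomposition of $\RR[h]$-modules
\begin{equation}\label{eq-dec}
 W_{\tilde\Psi}=\bigoplus_{\sigma\in\Sigma}W_\sigma\otimes H_\sigma,\qquad H_\sigma=W(\cL^\sigma),
\end{equation}
where $h$ acts on the second factors. Here $H_\sigma$ is the space (\ref{eq-W}) of the convex fan $\overline{\st\sigma}$ in $V/\Span\sigma$. By Theorem~\ref{thm-Karu} it is a Lefschetz module of degree $\codim\sigma$ on which $h$ is ample. The RHL and RHR theorems \cite[Theorems 1.1 and 1.2]{KaruRHL} say that $W_\sigma$ is a Lefschetz module of degree $\dim\sigma$ for the cone of strictly convex functions on $\tilde\Psi$.

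The perverse filtration of $W_{\tilde\Psi}$ is
\[ P_q=\bigoplus_{2a-\dim\sigma\leq q}W_\sigma^a\otimes H_\sigma .\]
We need two of its properties \cite[Sections 4.1, 4.2 and 4.4]{KaruRHL}.
\begin{itemize}
\item[(P1)] A piecewise linear function $l$ on $\tilde\Psi$ maps $P_q$ to $P_{q+2}$. The induced map on $\Gr W_{\tilde\Psi}$ is $\bigoplus_\sigma l\otimes 1$.
\item[(P2)] The spaces $P_q$ and $P_{-q-1}$ are orthogonal. The induced pairing on $\Gr W_{\tilde\Psi}$ is the orthogonal sum of the tensor product pairings on $W_\sigma\otimes H_\sigma$.
\end{itemize}

\section{Lefschetz modules.}

In this section $M$ is a Lefschetz module of degree $n$.

\subsection{Descent.}

\begin{theorem}[Descent Lemma \cite{CKS, Cattani}]
If $h$ is nef, then $M_h=M/\ker h$, with the pairing $\langle hx,y\rangle$, is a Lefschetz module of degree $n-1$ for the same cone $\cK$.
\end{theorem}

For the intersection cohomology of a complete fan this is \cite[Theorem 1.4]{KaruRHL}. By iteration, if $\omega$ is a product of $s$ nef classes, then $M_\omega=M/\ker\omega$ is a Lefschetz module of degree $n-s$. An ample class is injective on $M^i$ when $2i<n$. Induction on $s$ therefore gives Cattani's mixed theorem:

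\begin{corollary}\label{cor-inj}
A product of $s$ ample classes is injective on $M^i$ if $2i+s\leq n$.
\end{corollary}

We write $\sign$ for the number of positive squares minus the number of negative squares of a possibly degenerate form, and put $\chi(M)=\sum_i(-1)^i\dim M^i$. When $n=2j$, the Lefschetz decomposition and (HR) give
\begin{equation}\label{eq-index}
 \sign M^j=\sum_{i\leq j}(-1)^i(\dim M^i-\dim M^{i-1})=\chi(M).
\end{equation}
Recall also that for a subspace $R$ of a nondegenerate quadratic space $E$, the spaces $R$ and $R^\perp$ have the same radical, and
\begin{equation}\label{eq-add}
 \sign E=\sign R+\sign R^\perp .
\end{equation}

\subsection{Kernels of products.}

For the rest of this section let $h,l_1,\ldots,l_s$ be nef classes such that every $l_k+h$ is ample, and put $\omega=l_1\cdots l_s$. Kernels of Lefschetz operators on Lefschetz modules are studied by Hu \cite{Hu}. We claim no novelty for the next lemma, but include a short proof.

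\begin{lemma}\label{lem-ker}
If $a\geq0$ and $2i+s+a\leq n$, then $\ker(\omega h^a)=\ker\omega+\ker h^a$ in $M^i$.
\end{lemma}

\begin{proof}
Let first $s=a=1$ and $n=2i+2$. Write $l=l_1$ and $\lambda=l+h$, and let $u\in M^i$ satisfy $lhu=0$. By (HL) we can write $u=w+w'$ with
\[ \lambda^2w=\lambda lu,\qquad \lambda^2w'=\lambda hu.\]
Then $\lambda^2hw=0$ and $\lambda^2lw'=0$. So $w$ is primitive for $\lambda$ in $M_h$, and $w'$ is primitive for $\lambda$ in $M_l$. The element
\[ z=lu-\lambda w=\lambda w'-hu=lw'-hw\]
of $M^{i+1}$ satisfies $\lambda z=0$. Hence it is primitive, and $\lambda hw=\lambda lw'$. Now
\[ \langle z,z\rangle=-\langle z,hu\rangle=\langle\lambda w,hu\rangle=\langle\lambda hw,w\rangle+\langle\lambda lw',w'\rangle .\]
Multiply by $(-1)^i$. By (HR) for $M$ the left hand side becomes nonpositive. By (HR) for $M_h$ and $M_l$ both terms on the right become nonnegative. So they vanish, which means that $hw=0$ and $lw'=0$.

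Next let $s=a=1$ and $e=n-2i-2>0$. The first case, applied to $M_{\lambda^e}$, gives $u=w+w'$ with $\lambda^ehw=0$ and $\lambda^elw'=0$. Since $\lambda^e$ is injective on $M_h^i$ and on $M_l^i$, again $hw=lw'=0$.

In general we use induction on $s+a$, the cases $s=0$ and $a=0$ being trivial. Write $\omega=l_1\omega'$ and apply the case $s=a=1$ to $M_{\omega'h^{a-1}}$, whose degree is at least $2i+2$. This gives
\[ \ker(\omega h^a)=\ker(\omega h^{a-1})+\ker(\omega'h^a)\]
in $M^i$, and the induction hypothesis applies to both summands.
\end{proof}

\subsection{A semidefinite form.}

Let $K$ be the kernel of $h$ on $M$. Since $K^\perp=hM$, the pairing is nondegenerate on
\[ T(M)=K/(K\cap hM).\]

\begin{proposition}\label{prop-pos}
Assume that $T(M)$ is a Lefschetz module of degree $n$ for the cone $\cK$, and let $n=2j+s$. If $u\in M^j$ and $\omega u\in K\cap hM$, then
\[ (-1)^j\langle\omega u,u\rangle\geq 0 .\]
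If equality holds, then $u\in\ker\omega+(K\cap hM)$.
\end{proposition}

\begin{proof}
Let $M'=M_\omega$, a Lefschetz module of degree $2j$, and let $K'$ be the kernel of $h$ on $M'$. Put $T=T(M)$ and $T'=T(M')$.

We first compute the signature of $(T')^j$, which is that of $(K')^j$. The orthogonal complement of $(K')^j$ in $(M')^j$ is $h(M')^{j-1}$, and it has the signature of the middle pairing of $M'_{h^2}$. By (\ref{eq-index}) and (\ref{eq-add}),
\[ \sign (T')^j=\chi(M')-\chi(M'_{h^2})=\chi\big(\ker (h^2|_{M'})\big).\]
Multiplication by $h$ is an isomorphism of degree $1$ from $\ker (h^2|_{M'})/K'$ to $K'\cap hM'$. Therefore
\[ \sign (T')^j=\chi(K')-\chi(K'\cap hM')=\chi(T').\]

The projection $M\to M'$ induces a map $\phi:T\to T'$ such that $\langle\phi x,\phi y\rangle=\langle\omega x,y\rangle$. On $T$ the class $l_k$ acts as the ample class $l_k+h$. By Corollary~\ref{cor-inj}, $\omega$ is injective on $T^i$ for $i\leq j$, and hence so is $\phi$. By Lemma~\ref{lem-ker} with $a=1$, the map $\phi$ is surjective in degrees $i<j$. So $T'$ and $T_\omega$ have the same dimension in each degree below $j$, and by duality also in each degree above $j$. The subspace $\phi(T^j)$ is isometric to $T_\omega^j$. It is therefore nondegenerate and has signature $\chi(T_\omega)$. Its orthogonal complement $U$ in $(T')^j$ has signature
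\[ \chi(T')-\chi(T_\omega)=(-1)^j\big(\dim (T')^j-\dim T^j\big)=(-1)^j\dim U.\]
Thus the pairing on $U$ is definite of sign $(-1)^j$.

Since $h\omega u=0$, the element $u$ defines a class in $(T')^j$. This class lies in $U$ because $\omega u\in hM=K^\perp$. The inequality follows. If equality holds, then the class is zero, so $u-hv\in\ker\omega$ for some $v\in M^{j-1}$. Then $\omega h^2v=0$. Lemma~\ref{lem-ker} with $a=2$ gives $v=v_1+v_2$ with $\omega v_1=0$ and $h^2v_2=0$. Now $u-hv_2\in\ker\omega$ and $hv_2\in K\cap hM$.
\end{proof}

\section{Proofs of the HL and HR theorems.}

\subsection{The auxiliary convex function.}\label{sec-setup}

Let $\Psi$ be a quasi-projective convex fan and $\Delta\subset\Psi$ a subfan. Put $M=W_\Psi$, let $I$ be either $I(\Psi,\Delta)$ or $I'(\Psi,\Delta)$, and define
\[ J=I^\perp,\qquad N=I\cap J,\qquad W=I/N.\]

Let $h$ be a convex piecewise linear function on $|\Psi|$, not necessarily linear on the cones of $\Psi$. Let $\Sigma$ be the fan of $h$, let $\tilde\Psi$ be the common refinement of $\Psi$ and $\Sigma$, and let $\tilde\Delta\subset\tilde\Psi$ be the inverse image of $\Delta$. Define $\tilde M,\tilde I,\tilde J,\tilde N$ from the pair $(\tilde\Psi,\tilde\Delta)$ in the same way as above. Until the end of Section~\ref{sec-sign} we assume:
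\begin{itemize}
\item[(H)] The set $|\Delta|$ is a union of cones of $\Sigma$, and $h\tilde M\subset\tilde I$.
\end{itemize}

\begin{lemma}\label{lem-H}
If $|\Delta|$ is convex, then there is a function $h$ that satisfies (H).
\end{lemma}

\begin{proof}
If $\Delta$ is empty, take $h=0$. Otherwise write $|\Delta|=\{f_1\leq0,\ldots,f_m\leq0\}$ with $f_k$ linear, and take $h=\max(0,f_1,\ldots,f_m)$. Then $h\geq0$ and $|\Delta|$ is the zero set of $h$, so it is a cone of $\Sigma$. The product of $h$ with any section vanishes on $\tilde\Delta$.
\end{proof}

If $l$ is strictly convex on $\Psi$, then $al+bh$ is strictly convex on $\tilde\Psi$ for all $a,b>0$. So $l$ and $h$ are nef on the Lefschetz module $\tilde M$, and $l+h$ is ample. Let $K$ be the kernel of $h$ on $\tilde M$. By (H) we have $\tilde J\subset K$.

\begin{lemma}\label{lem-filt}
\begin{enumerate}
\item The space $T=K/(K\cap h\tilde M)$ is a Lefschetz module of degree $n$.
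\item $\tilde N\subset K\cap h\tilde M$.
\item If $l_1,\ldots,l_{n-2j}$ are strictly convex on $\Psi$, then their product is injective on $(K/\tilde J)^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the decomposition (\ref{eq-dec}) for $\tilde\Psi\to\Sigma$. Since $\tilde\Delta$ is the inverse image of a subfan of $\Sigma$ and the functors $I$ and $I'$ are additive,
\[ \tilde I=\bigoplus_\sigma W_\sigma\otimes I_\sigma,\qquad K=\bigoplus_\sigma W_\sigma\otimes K_\sigma ,\]
where $I_\sigma\subset H_\sigma$ is a graded subspace and $K_\sigma$ is the kernel of $h$ on $H_\sigma$. Write $c=\codim\sigma$. By (HL) for $H_\sigma$, the space $K_\sigma$ lies in degrees $\geq c/2$, and $K_\sigma\cap hH_\sigma$ is its part of degree $>c/2$. By (HR), the pairing on $T_\sigma=K_\sigma^{c/2}$ is definite of sign $(-1)^{c/2}$. (We put $T_\sigma=0$ for odd $c$.)

(1) It follows that $K^i\subset P_{2i-n}$ and $K^i\cap h\tilde M=K^i\cap P_{2i-n-1}$. Hence $T^i=\Gr_{2i-n}K^i$. By (P1) and (P2),
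\[ T=\bigoplus_\sigma W_\sigma\otimes T_\sigma\]
is an orthogonal sum of tensor products, and piecewise linear functions act on the first factors. The claim follows because $W_\sigma$ is a Lefschetz module of degree $n-c$.

(2) The image of $\tilde I\cap K$ in $T$ is $\bigoplus W_\sigma\otimes(I_\sigma\cap T_\sigma)$. It is nondegenerate because every $T_\sigma$ is definite. An element of $\tilde N$ lies in $\tilde I\cap K$ and is orthogonal to it, so its image in $T$ is zero.

(3) Give $\tilde J$ and $K/\tilde J$ the induced filtrations. By (P2), $\Gr\tilde J$ is orthogonal to $\Gr\tilde I$, and the two spaces have complementary dimensions. So $\Gr\tilde J=\bigoplus W_\sigma\otimes I_\sigma^\perp$ and
\[ \Gr(K/\tilde J)=\bigoplus_\sigma W_\sigma\otimes(K_\sigma/I_\sigma^\perp).\]
On $K$ we may replace each $l_k$ by the ample class $l_k+h$. If $W_\sigma^a$ contributes to total degree $j$, then $a\leq j-c/2$, that is, $2a+(n-2j)\leq\dim\sigma$. By Corollary~\ref{cor-inj} the product is injective on $W_\sigma^a$. By (P1) it is then injective on $\Gr(K/\tilde J)^j$, and therefore on $(K/\tilde J)^j$.
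\end{proof}

\subsection{Return to the fan $\Psi$.}

\begin{proposition}\label{prop-main}
\begin{enumerate}
\item The space $J/N$ is a Lefschetz module of degree $n$ for the cone of strictly convex functions on $\Psi$.
\item Let $\omega$ be a product of $n-2j$ strictly convex functions on $\Psi$. If $u\in M^j$ and $\omega u\in N$, then $(-1)^j\langle\omega u,u\rangle\geq0$, with equality if and only if $u\in N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take the maps $\iota$ and $p$ of Lemma~\ref{lem-iota} for $\tilde\Psi\to\Psi$. They map $I$ and $\tilde I$ into each other. By adjointness they do the same for $J$ and $\tilde J$, and hence for $N$ and $\tilde N$.

(1) By Lemma~\ref{lem-filt}(2), $\iota$ induces a map $J/N\to T$. It preserves the pairing, and it takes the action of a strictly convex $l$ to that of the ample class $l+h$. The pairing on $J/N$ is nondegenerate, so the map is injective. Thus $J/N$ inherits from $T$ both (HR) and the injectivity in (HL). Surjectivity follows by duality.

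(2) We have $\omega\,\iota u\in\tilde N\subset K\cap h\tilde M$, so the inequality follows from Proposition~\ref{prop-pos} and Lemma~\ref{lem-filt}(1). Equality holds for $u\in N$ because $N$ is isotropic.

Conversely, suppose that equality holds. Then $\iota u=w'+w$ with $\omega w'=0$ and $w\in K\cap h\tilde M$. Since $\omega w=\omega\,\iota u\in\tilde J$, Lemma~\ref{lem-filt}(3) gives $w\in\tilde J$. By (H) also $w\in\tilde I$, so $w\in\tilde N$. Finally $pw'=0$, because $\omega\,pw'=0$ and $\omega$ is injective on $M^j$. Hence $u=pw\in N$.
\end{proof}

\subsection{Computation of the signature.}\label{sec-sign}

For a graded vector space $E$ write $g_j(E)=\dim E^j-\dim E^{j-1}$. Put
\[ \nu_i=\dim N^i,\qquad \gamma_j=g_j(M)-g_j(J/N).\]

\begin{theorem}\label{thm-pair}
Assume (H). Let $0\leq j\leq n/2$, let $l_0,\ldots,l_{n-2j}$ be strictly convex on $\Psi$, and put $\omega=l_1\cdots l_{n-2j}$. Then $\omega:W^j\to W^{n-j}$ is an isomorphism. On the kernel of $l_0\omega$ in $W^j$, the form $(-1)^j\langle\omega w,w\rangle$ is nondegenerate and has
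\[ \gamma_j-\nu_{n-j}+\nu_{j-1}\quad\text{positive and}\quad \nu_{n-j+1}-\nu_j\quad\text{negative squares.}\]
\end{theorem}

\begin{proof}
The form $Q(u)=\langle\omega u,u\rangle$ is nondegenerate on $M^j$ by Corollary~\ref{cor-inj}. The subspace
\[ R=\{u\in M^j\mid \omega u\in N\}\]
has dimension $\nu_{n-j}$, and its orthogonal complement with respect to $Q$ is $(N^\perp)^j$. By Proposition~\ref{prop-main}(2), the form $Q$ on $R$ has radical $N^j$ and signature $(-1)^j(\nu_{n-j}-\nu_j)$. So the radical of $Q$ on $(N^\perp)^j$ is also $N^j$. Since $N^\perp=I+J$, we have
\[ N^\perp/N=W\oplus J/N .\]
This sum is orthogonal and stable under $\omega$. Hence $Q$ is nondegenerate on $W^j$, which is the first claim.

Let $s_j$ be the signature of $Q$ on $W^j$. Apply (\ref{eq-index}) to $M_\omega$ and $(J/N)_\omega$, and (\ref{eq-add}) to $R\subset M^j$. This gives
\[ s_j=\sum_{i\leq j}(-1)^i\gamma_i-(-1)^j(\nu_{n-j}-\nu_j),\]
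which does not depend on $\omega$. We put $s_{-1}=0$.

By the first claim, $l_0^2\omega:W^{j-1}\to W^{n-j+1}$ is an isomorphism. So there is a $Q$-orthogonal decomposition $W^j=\ker(l_0\omega)\oplus l_0W^{j-1}$, in which the second summand has dimension $\dim W^{j-1}$ and signature $s_{j-1}$. We also have
\[ \dim W^j=\dim M^j-\dim (J/N)^j-\nu_j-\nu_{n-j}.\]
Therefore the dimension of $\ker(l_0\omega)$ and the signature of $(-1)^jQ$ on it are
\begin{align*}
 g_j(W)&=\gamma_j-\nu_j-\nu_{n-j}+\nu_{j-1}+\nu_{n-j+1},\\
 (-1)^j(s_j-s_{j-1})&=\gamma_j+\nu_j-\nu_{n-j}+\nu_{j-1}-\nu_{n-j+1}.
\end{align*}
Half the sum and half the difference of these two numbers are the numbers in the theorem.
\end{proof}

\subsection{Fans with convex holes.}

\begin{proof}[Proof of Theorems~\ref{thm-HL} and \ref{thm-HR}]
Replace $C$ by $\conv|\Phi|$ and then $D$ by $D\cap C$. This does not change $C\smallsetminus D$. By Lemma~\ref{lem-extend}, the functions $l_k$ extend to strictly convex functions on a fan $\Psi\supset\Phi$ with support $C$. Let $\Delta$ be generated by the maximal cones of $\Psi$ that are not in $\Phi$, so that $|\Delta|$ is the closure of $C\smallsetminus|\Phi|$.

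If $\dim D<n$, then $\Delta$ is empty. If $\dim D=n$, then $C\smallsetminus|\Phi|$ lies between $D$ and its interior, so $|\Delta|=D$. In both cases (H) holds by Lemma~\ref{lem-H}. By (\ref{eq-I}), the two theorems are Theorem~\ref{thm-pair} for $I=I(\Psi,\Delta)$.
\end{proof}

For quasi-convex fans one may remove several convex cones, provided that they belong to a single projective subdivision. The fan $\Phi$ does not have to refine this subdivision.

\begin{theorem}\label{thm-several}
Let $\Phi$ be a quasi-projective quasi-convex fan and $C=\conv|\Phi|$. Suppose that there is a convex piecewise linear function $h$ on $C$ such that the closure of every connected component of $C\smallsetminus|\Phi|$ is a cone in the fan of $h$. Then the conclusions of Theorems~\ref{thm-HL} and \ref{thm-HR} hold for $\Phi$.
\end{theorem}

\begin{proof}
Define $\Psi$ and $\Delta$ as in the previous proof, and take $I=I(\Psi,\Delta)$. The first half of (H) holds by assumption, and the second half is equivalent to $h\tilde J=0$.

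The inverse image $\tilde\Phi\subset\tilde\Psi$ of $\Phi$ is quasi-convex, since this property depends only on the support. An element $x\in\tilde J\subset IH(\tilde\Psi)$ pairs to zero with $IH(\tilde\Phi,\partial\tilde\Phi)$, so it restricts to zero in $IH(\tilde\Phi)$. By flabbiness, $x$ is represented by a section that vanishes on $\tilde\Phi$. Such a section is a sum of sections, each supported on the cones whose relative interiors lie in one component of $C\smallsetminus|\Phi|$. On each summand $h$ acts as a linear function on $V$. Hence $hx=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-mono}]
(1) Apply Lemma~\ref{lem-H} and Theorem~\ref{thm-pair} with $I=I'(\Psi,\Delta)$. By Poincar\'e duality on $\Delta$, the space $J$ is the image of $IH(\Delta,\partial\Delta)$ in $M$. Its quotient by the radical is $J/N\simeq W_\Delta$. The number of positive squares is nonnegative, so for $j\leq n/2$
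\[ g_j(W_\Psi)-g_j(W_\Delta)=\gamma_j\geq\nu_{n-j}-\nu_{j-1}.\]
The right hand side is nonnegative because $l^{n-2j+1}:N^{j-1}\to N^{n-j}$ is injective for strictly convex $l$. Symmetry follows from duality.

(2) The fan $\hat\Sigma\smallsetminus\{\delta\}$ contains all rays of $\hat\Sigma$. By Lemma~\ref{lem-extend} it lies in a quasi-projective fan $\Psi$ with support $|\hat\Sigma|$. So $\Psi$ is obtained from $\hat\Sigma$ by replacing $\delta$ with a subdivision $\Delta$ that leaves $\partial\delta$ unchanged. The push-forward of $\cL_\Psi$ to $\hat\Sigma$ is then $\cL_{\hat\Sigma}\oplus(W_\Delta\otimes\cL^\delta)$ by \cite[Lemma 2.6]{KaruRHL}. Hence $W_\Psi\simeq W_{\hat\Sigma}\oplus W_\Delta$, and part (1) applies.
\end{proof}

\section{Arbitrary supports.}

The fans $\Phi$ in this section are simplicial. Then $\cL_\Phi(\Phi)$ is the ring of piecewise polynomial functions. It is generated by the functions $\chi_\rho$, where $\chi_\rho$ is piecewise linear, positive on the ray $\rho$ and zero on all other rays. The ideal $\cL_\Phi(\Phi,\partial\Phi)$ is generated by the products $\prod_{\rho\leq\tau}\chi_\rho$ for $\tau\notin\partial\Phi$.

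\subsection{Counterexamples.}

\begin{proof}[Proof of Theorem~\ref{thm-false}]
Let $\Psi$ be the fan of coordinate orthants in $\RR^n$, with coordinates $z_1,\ldots,z_n$. The function $\sum|z_i|$ is strictly convex on it, and
\[ IH(\Psi)=\RR[x_1,\ldots,x_n]/(x_1^2,\ldots,x_n^2),\qquad x_i=\max(z_i,0).\]
Let $\Phi\subset\Psi$ be the subfan with support
\[ \{z_1\geq0\}\cup\{z_2\geq0,\ldots,z_n\geq0\}.\]
This is the set where $\varphi=\max(z_1,\min(z_2,\ldots,z_n))$ is nonnegative. Translation by $(t,\ldots,t)$ adds $t$ to $\varphi$. So $|\partial\Phi|=\{\varphi=0\}$ is the graph of a piecewise linear function on a hyperplane, and $\Phi$ is quasi-convex.

A cone of $\Phi$ lies outside $\partial\Phi$ exactly when it contains $e_1$ or contains all of $e_2,\ldots,e_n$. Hence $I_\Phi$ is the ideal generated by $\alpha=x_1$ and $\beta=x_2\cdots x_n$. We have $\alpha^2=\beta^2=0$, and $\alpha\beta$ spans the top degree of $IH(\Psi)$. It follows that the radical $N_\Phi$ is generated by the elements $x_i\alpha$ and $x_i\beta$. So $W_\Phi$ has the basis $\alpha,\beta$, and piecewise linear functions act on it by zero.
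\end{proof}

For $n=3$ the closure of the complement of $|\Phi|$ is
\[ \{z_1\leq0,z_2\leq0\}\cup\{z_1\leq0,z_3\leq0\},\]
which is also the closure of $\{z_1\leq0\}\smallsetminus\{z_2\geq0,z_3\geq0\}$. This proves the remark that follows Theorem~\ref{thm-false}.

\begin{example}\label{ex-saddle}
Let $\Phi$ be the fan in $\RR^3$ with support $\{z\geq|x|-|y|\}$ whose four maximal cones lie over the quadrants of the $(x,y)$-plane. It is simplicial and quasi-convex, and its boundary is full. With $X=|x|$ and $Y=|y|$ we have $IH(\Phi)=\RR[X,Y]/(X^2,Y^2)$. The ideal $\cL_\Phi(\Phi,\partial\Phi)$ is generated by $z-X+Y$, so $W_\Phi$ has the basis $Y-X$, $XY$. The function $l=aX+bY$ is strictly convex for all $a,b>0$, and
\[ l\cdot(Y-X)=(a-b)XY.\]
Thus HL fails exactly when $a=b$.
\end{example}

\subsection{Proof of Theorem~\ref{thm-generic}.}

We restrict to the stars of rays, as in McMullen's inductive step \cite{McMullen}. Let $l$ be strictly convex and put $y=\sum_\rho\chi_\rho$, where $\rho$ runs over the rays not in $\partial\Phi$. The HL property is an open condition, so it suffices to prove it for $l+ty$ for all small $t\neq0$.

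Fix $j$ with $s=n-2j\geq1$, and consider the forms
\[ Q_t(u)=\langle(l+ty)^su,u\rangle\]
on $W_\Phi^j$. Let $Z$ be the radical of $Q_0$. If the derivative of $Q_t$ at $t=0$ is definite on $Z$, then $\det Q_t$ vanishes to order exactly $\dim Z$ at $t=0$, and we are done.

For a ray $\rho\notin\partial\Phi$, the fan $\overline{\st\rho}$ is complete of dimension $n-1$, and $l$ induces a strictly convex function on it. There is a surjective ring homomorphism $\cL_\Phi(\Phi)\to IH(\overline{\st\rho})$, $f\mapsto f_\rho$, and a constant $c_\rho>0$, such that
\[ \langle u,\chi_\rho f\rangle=c_\rho\langle u_\rho,f_\rho\rangle\]
for $u\in\cL_\Phi(\Phi,\partial\Phi)$ and $f\in\cL_\Phi(\Phi)$; see \cite[Section 3.11]{KaruRHL}.

Let $u$ represent a class in $Z$. Then $l^su$ is orthogonal to every $\chi_\rho f$. So $l^su_\rho=0$, which means that $u_\rho$ is primitive. We get
\[ (-1)^j\frac{d}{dt}Q_t(u)\Big|_{t=0}=s\sum_\rho c_\rho(-1)^j\langle l^{s-1}u_\rho,u_\rho\rangle .\]
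By the HR relations for the fans $\overline{\st\rho}$, this number is positive unless $u_\rho=0$ for all $\rho$. In that case $u$ is orthogonal to the ideal generated by the functions $\chi_\rho$ with $\rho\notin\partial\Phi$. Since $\partial\Phi$ is full, this ideal is $\cL_\Phi(\Phi,\partial\Phi)$. Hence the class of $u$ in $W_\Phi$ is zero. \qed

\end{document}
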